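\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fg}{(\varphi,\Gamma)}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\pst}{\mathrm{pst}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Selmer groups without a Panchishkin condition]{Ranks of Selmer groups in families without a Panchishkin condition}
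\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bella\"iche proved that the rank of the Bloch--Kato Selmer group is semicontinuous at the non-critical points of a trianguline family over a curve, when $p$ is totally split. We prove a version of this theorem for an arbitrary family over a curve and an arbitrary number field. After a twist by any finite order character that is sufficiently ramified at $p$, the rank has a generic value on the de Rham points of given signature. This value is a lower bound outside an explicit finite set, and it is attained at all but $O((\log H)^2)$ of the points whose weights are at most $H$. For non-critical trianguline families we obtain Zariski semicontinuity over any base, even when the signs of the weights depend on the embedding. No twist is then needed near a wildly ramified point, whereas the statement fails at crystalline and at tame points.
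\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with notation. Let $K$ be a number field, $p$ an odd prime, and $\Sigma$ a finite set of finite places of $K$ containing those above $p$. Let $G_{K,\Sigma}$ be the Galois group of the largest extension of $K$ unramified at the other finite places. Our coefficient field $E$ is a finite extension of $\Q_p$ containing all conjugates of $K$. Each embedding $\tau:K\to E$ lies over a place $v\mid p$.

Let $X=\Sp S$ be a reduced affinoid over $E$. Let $V$ be a \emph{family} over $X$, that is, a projective $S$-module of rank $d$ with a continuous linear action of $G_{K,\Sigma}$. Its fibre $V_x$ at $x\in X$ is a representation over the residue field $E(x)$. For $\bullet\in\{f,g\}$, the Selmer group $H^1_\bullet(G_{K,\Sigma},V_x)$ consists of the classes that lie in the Bloch--Kato subspace $H^1_\bullet$ at every $v\mid p$. As in \cite{Be}, nothing is imposed at the other places of $\Sigma$; this makes no difference when $V_x^*(1)$ has no local invariants there. For a finite order character $\theta$ of $G_{K,\Sigma}$ we put, extending scalars as needed,
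$$h_\theta(x)=\dim H^1_f(G_{K,\Sigma},V_x\otimes\theta),\qquad h(x)=h_1(x).$$

The cyclotomic character has weight $+1$, which is opposite to the convention of \cite{Be}. We assume that the $\tau$-Hodge--Tate--Sen weights of $V$ are given by functions $\kappa_{\tau,1},\dots,\kappa_{\tau,d}\in S$; this can be arranged by a finite cover of $X$. A \emph{signature} is a collection $I=(I_\tau)$ of subsets of $\{1,\dots,d\}$. We denote by $Z_I$ the set of $x\in X$ such that $V_x$ is de Rham at every $v\mid p$ and
$$\kappa_{\tau,i}(x)>0\iff i\in I_\tau .$$
A function on a subset $Z$ of $X$ is \emph{semicontinuous} if, for every $r$, the locus where it is at least $r$ is the intersection of $Z$ with a Zariski closed subset of $X$. On an irreducible curve, this means that the function is equal to its minimum at all but finitely many points of $Z$.

\medskip

Our subject is the variation of $h$ and $h_\theta$ on $Z_I$. To describe what is known, recall that $V$ is \emph{trianguline} if, for every $v\mid p$, its $\fg$-module at $v$ is given with an increasing filtration whose graded pieces are attached to characters $\delta_{v,1},\dots,\delta_{v,d}:K_v^\times\to S^\times$. In that case we take for $\kappa_{\tau,i}$ the $\tau$-weight of $\delta_{v,i}$. A character of $K_v^\times$ is \emph{exceptional} if it has the form $\prod_\tau\tau^{k_\tau}$ or $|N_{K_v/\Q_p}|_p\prod_\tau\tau^{k_\tau}$ with $k_\tau\in\Z$. A point $x$ is \emph{non-exceptional} if no $\delta_{v,i,x}$ is exceptional. We call $I$ \emph{ordered} if each $I_\tau$ is an initial segment $\{1,\dots,a_\tau\}$; this is a weak form of non-criticality. A pair $(v,i)$ is \emph{mixed} if $i\in I_\tau$ for some but not all $\tau$ above $v$.

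Bella\"iche's theorem \cite[Theorem 1 and Remark 1(ii)]{Be} concerns a trianguline family over a curve, with $p$ totally split in $K$. It says that $h$ is semicontinuous on the non-critical, non-exceptional points of $Z_I$. The work of Pottharst \cite{Po} and of Kedlaya, Pottharst and Xiao \cite{KPX} extends this to any $X$ and any $K$, provided $I$ is ordered and no pair is mixed. More generally, it applies under the Panchishkin condition that one family of $\fg$-submodules carries exactly the positive weights; see also \cite{PX}. Benois and B\"uy\"ukboduk \cite{BB} study the degeneration of such a submodule at critical points of the eigencurve.

A general family has no such submodule. Neither does a family of characters, as soon as there is a mixed pair. Our first result makes no assumption of this kind. Put $\hgt(x)=\max_{\tau,i}|\kappa_{\tau,i}(x)|$ for $x\in Z_I$, using the archimedean absolute value. On a smooth connected curve, call a point \emph{unramified} if every non-constant difference $\kappa_{\tau,i}-\kappa_{\tau,j}$ has non-zero differential there. Only finitely many points are ramified.

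\begin{theorem}\label{main}
Let $X$ be a smooth, geometrically connected affinoid curve, and $V$ any family over $X$. There is an integer $c$ with the following property. Let $I$ be a signature, and $\theta$ a finite order character whose conductor has exponent at least $c$ at every $v\mid p$. Then there is an integer $r$ such that $h_\theta(x)\geq r$ for every unramified $x\in Z_I$, and
$$\#\{x\in Z_I:\ \hgt(x)\leq H,\ h_\theta(x)\neq r\}=O\big((\log H)^2\big)\qquad(H\to\infty).$$
\end{theorem}

Such characters always exist: cyclotomic characters of large $p$-power conductor will do. The theorem can be used in both directions. If $h_\theta$ vanishes at one unramified point of $Z_I$, it vanishes outside a very sparse subset of $Z_I$. A lower bound for $h_\theta$ that holds on a set which is not so sparse holds at every unramified point of $Z_I$.

For trianguline families there is a stronger conclusion, and the twist can be replaced by a condition on one fibre. Let $G^u$ be the upper ramification filtration of $G_{\Q_p}$, and $G^{u+}$ the closure of $\bigcup_{u'>u}G^{u'}$. For $F/\Q_p$ finite, put $u_F=\inf\{u\geq 0: G^u\subset G_F\}$. A de Rham character of $F^\times$ is the product of a character $\prod\tau^{k_\tau}$ and a smooth character. We call it \emph{wild} if its smooth part, viewed on the inertia group, is non-trivial on $G^{u_F+}$. When $F/\Q_p$ is at most tamely ramified, this says that the conductor has exponent at least $2$.

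\begin{theorem}\label{tri}
Let $V$ be a trianguline family over a reduced affinoid $X$ of any dimension, and $I$ a signature.
\begin{itemize}
\item[(a)] Suppose that $I$ is ordered. There is an integer $c$ such that $h_\theta$ is semicontinuous on $Z_I$ whenever the conductor of $\theta$ has exponent at least $c$ at every $v\mid p$.
\item[(b)] Suppose that $I$ is ordered. Let $x\in Z_I$ be such that $\delta_{v,i,x}$ is wild for every mixed pair $(v,i)$. Then $x$ has an affinoid neighbourhood $X'$ such that $h$ is semicontinuous, relative to $X'$, on the non-exceptional points of $Z_I\cap X'$.
\item[(c)] Suppose that no pair is mixed, and write $I_v=I_\tau$ for $\tau$ above $v$. Then $h$ is semicontinuous on the set of non-exceptional $x\in Z_I$ such that $\delta_{v,j,x}/\delta_{v,i,x}$ is not exceptional whenever $j<i$, $j\notin I_v$ and $i\in I_v$.
\end{itemize}
\end{theorem}

The ramification hypotheses cannot be removed.

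\begin{theorem}\label{counter}
Let $K=\Q(\sqrt{-7})$ and let $p\geq5$ be inert in $K$. There are a family of rank one over the closed unit disc and an ordered signature $I$ with the following properties. All points of $Z_I$ are non-exceptional. Their conductors at $p$ have exponent $0$ or $1$, and both exponents occur. Every neighbourhood of a point of $Z_I$ contains infinitely many points of $Z_I$ where $h$ is even, and infinitely many where $h$ is odd.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The last condition in Theorem~\ref{tri}(c) is empty when $I$ is ordered. So (c) contains Bella\"iche's theorem and extends it to critical triangulations. This part is a short deduction from \cite{KPX}. The new method is needed for (a), (b) and Theorem~\ref{main}.
\item[(ii)] It is suggested in \cite[Remark 1(ii)]{Be} that the splitting of $p$ is only a technical hypothesis. Theorem~\ref{counter} shows that this is not so if mixed pairs are allowed. It also shows that the bound $2$ on the conductor in Theorem~\ref{tri}(b) is optimal. Inducing the example to $\Q$ shows that the twist is necessary in Theorem~\ref{main}, even for $K=\Q$.
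\item[(iii)] The proof of Theorem~\ref{tri}(a) only uses, for each $\tau$, one quotient family carrying the non-positive $\tau$-weights. In particular (a) holds for every family, trianguline or not, when each $I_\tau$ is empty or equal to $\{1,\dots,d\}$.
\item[(iv)] We do not know whether the exceptional set in Theorem~\ref{main} is always finite. We also prove nothing about untwisted families at tame mixed points of a fixed inertial type.
\end{itemize}
\end{remark}

Here is the idea of the proofs. The subspace $H^1_g$ is the kernel of a map to the $\Gamma$-cohomology of the formal completion of the $\fg$-module along $t=0$. That cohomology behaves badly in families. We replace the formal completion by a union of closed discs around the zeros of $t$. If ramification groups act without invariants, the $\Gamma$-cohomology of these discs is a vector bundle on the base (Propositions~\ref{point}, \ref{open} and~\ref{twist}). Different embeddings $\tau$ lie in different discs, so one may use a different step of the triangulation on each. This gives Theorem~\ref{tri}(a) and (b).

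When there is no triangulation, the connection on a disc can still be split according to its exponents. The splitting is a series with small denominators $k+\kappa_{\tau,i}-\kappa_{\tau,j}$, and it need not be analytic on $X$. We prove a zero estimate for such series (Proposition~\ref{zero}), and Theorem~\ref{main} follows.

\medskip

\noindent{\bf Sources.} The use of Selmer complexes is due to Nekov\'a\v{r} \cite{N1} and Pottharst \cite{Po}. That a large conductor makes $p$-adic interpolation possible was shown by Rodrigues Jacinto \cite{RJ} for the cyclotomic twists of one de Rham representation. It was shown by Andreatta and Iovita \cite{AI} for $L$-values over imaginary quadratic fields at non-split primes; their condition for $p\geq5$ inert is again that $p^2$ divide the conductor. The description of ramification groups by discs is the classical one underlying \cite{AS}. The estimates for formal solutions go back to Clark \cite{Cl}. The change of sign behind Theorem~\ref{counter} was observed by Greenberg \cite{Gr}; see \cite{BKNO} for its effect on local Bloch--Kato subspaces.

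\section{Formalism of local conditions in families}

\subsection{Results that we use}\label{recall}

Let $F/\Q_p$ be finite, $F_n=F(\mu_{p^n})$, $F_\infty=\bigcup F_n$ and $\Gamma=\Gal(F_\infty/F)$. Let $\gamma$ be a topological generator of $\Gamma$, and $\chi$ the cyclotomic character. A family $D$ of $\fg$-modules over $X$ is a finite projective module over the relative Robba ring, as in \cite{KPX}. For a complex $Y$ of $S$-modules, $Y_y$ denotes the derived fibre at $y$.

\begin{itemize}
\item[(R1)] The complexes $\RG(G_{K,\Sigma},V)$ and $\RG(D)$ are perfect, in degrees $0$ to $2$, and commute with base change. Local Galois cohomology is computed by $\RG(D_\rig(V))$. See \cite[\S\S1--2]{Po} and \cite[\S4.4]{KPX}.
\item[(R2)] Let $D$ be de Rham, with coefficients in a field. Then $H^1_g(D)$ is the kernel of $H^1(D)\to H^1(\Gamma,D_\dif^+(D))$, and also of the map obtained by inverting $t$ in $D^+_\dif(D)$. The dimension of $H^1_f(D)$ is $\dim H^0(D)$ plus the number of positive weights. The dimension of $H^1_g(D)/H^1_f(D)$ is that of $D_\crys(D^*(1))^{\varphi=1}$. See \cite[\S2.2]{PX}.
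\item[(R3)] If $\delta$ is not exceptional and $D=\RR(\delta)$, then $H^0(D)$, $H^2(D)$ and $D_\crys(D^*(1))^{\varphi=1}$ vanish. See \cite[\S6.2]{KPX}.
\end{itemize}

So $H^1_f=H^1_g$ for a de Rham trianguline module with non-exceptional parameters. We shall use the following consequence.

\begin{lemma}\label{sub}
Let $0\to D'\to D\to D''\to0$ be an exact sequence of de Rham $\fg$-modules over a field. Suppose that $D''$ is trianguline, with non-exceptional parameters and non-positive weights. Then $H^0(D'')=0$, and $H^1_g(D)$ is the image of $H^1_g(D')$.
\end{lemma}

\begin{proof}
By (R2) and (R3), $H^0(D'')=H^1_g(D'')=0$. So a class in $H^1_g(D)$ comes from a class in $H^1(D')$. The latter lies in $H^1_g(D')$, because the sequence of $\Gamma$-modules $D^+_\dif(\cdot)[1/t]$ splits.
\end{proof}

\subsection{Interpolation and semicontinuity}

\begin{definition}
Let $D$ be a family and $Z\subset X$ a set of de Rham points. An \emph{interpolation along $Z$} is a morphism from $\RG(D)$ to a perfect complex $Y$ such that, for all $y\in Z$,
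$$H^0(Y_y)=0\qquad\text{and}\qquad \ker\big(H^1(D_y)\to H^1(Y_y)\big)=H^1_g(D_y).$$
\end{definition}

Membership in $H^1_g$ can be tested after a finite extension of $F$. Hence an interpolation over such an extension gives one over $F$, by composition with restriction.

\begin{prop}\label{formal}
If $D_\rig(V_{|G_{K_v}})$ has an interpolation $Y_v$ along $Z$ for each $v\mid p$, then $\dim H^1_g(G_{K,\Sigma},V_y)$ is semicontinuous on $Z$.
\end{prop}

\begin{proof}
The mapping fibre $C$ of $\RG(G_{K,\Sigma},V)\to\bigoplus_vY_v$ is perfect, and $H^1(C_y)=H^1_g(G_{K,\Sigma},V_y)$ for $y\in Z$. The dimension of $H^1(C_y)$ is semicontinuous on $X$.
\end{proof}

\section{Wild families of $\fg$-modules}

\subsection{Discs around the zeros of $t$}

\subsubsection{The affinoids $U(n,u)$}

We refer to \cite{B1,B2} for the following description. The Robba ring of $F$ is the ring of germs of functions at the outer boundary of an annulus $\An_F$. This annulus has a coordinate $\pi_F$ and is defined over the maximal unramified subfield of $F_\infty$. Put $\pi=\pi_{\Q_p}$ and $t=\log(1+\pi)$. The map $\An_F\to\An_{\Q_p}$ is finite \'etale, and $|\pi|=|\pi_F|^{e_F}$ near the boundary, where $e_F$ is the ramification index of $F_\infty/\Q_p(\mu_{p^\infty})$. If $L/F$ is Galois, then $\An_L\to\An_F$ is Galois with group $\Gal(L_\infty/F_\infty)$.

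Let $q_n$ be the $p^n$-th cyclotomic polynomial evaluated at $1+\pi$. For $n$ large, the zero scheme of $q_n$ in $\An_F$ is $\Sp F_n$, and the value of $\pi_F$ there is a uniformizer. For $u>0$ rational, put
$$U(n,u)=\{|q_n|\leq|p|^{1+u}\}\subset\An_{\Q_p}.$$
This affinoid is stable under $\Gamma$ and lies in the circle $\val(\pi)=1/(p^{n-1}(p-1))$, where $\val(p)=1$. The function $t/q_n$ is a unit on it, and its inverse image under $\varphi$ is $U(n+1,u)$. We write $U$ for $U(n,u)$, and $U_F$ for its inverse image in $\An_F$.

\begin{lemma}\label{discs}
Let $L/\Q_p$ be finite Galois and let $n$ be large. After a finite extension of scalars, $U_L$ is a disjoint union of closed discs centred at zeros of $t$. Two zeros lie in the same disc if and only if they are conjugate under $G^u$. If $z$ is a coordinate identifying one of these discs with the unit disc, then $\|\sigma z-z\|<1$ for all $\sigma\in G^{u+}$.
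\end{lemma}

\begin{proof}
Let $\varpi\in L_n$ be the value of $\pi_L$, and $f$ its Eisenstein polynomial over the maximal unramified subfield. The function $q_n/f(\pi_L)$ is a unit on the annulus and has absolute value $1$ near the boundary. So it has absolute value $1$ everywhere.

Suppose that $\pi_L$ is at distance $|\varpi|^{1+j}$, with $j\geq0$, from the nearest root of $f$. Then $\val f(\pi_L)=1+\phi_{L_n/\Q_p}(j)$, by the formula for the Herbrand function in \cite[IV, \S3, Lemma 3]{Se}. Thus $U_L$ is the union of the discs of radius $|\varpi|^{1+\psi_{L_n/\Q_p}(u)}$ around the roots. This proves the first two assertions.

It also shows that $G^{u+}$ fixes the reduction of the centre of each disc. The group therefore acts on the reduction of the disc by homotheties. It is a pro-$p$ group, so this action is trivial.
\end{proof}

From now on $u>u_F$, and $E$ contains the conjugates of $F$. A zero of $t$ in $U_F\otimes E$ determines an embedding $\tau:F\to E$. By the lemma, $\tau$ depends only on the connected component of the zero. We obtain a $\Gamma$-stable decomposition
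$$U_F\otimes E=\coprod_{\tau:F\to E}U_\tau .$$

\subsubsection{Restriction of cohomology}\label{res}

Let $D$ be a family and let $n$ be large. The module $D(U_\tau)$ of sections on $U_\tau\times X$ is a Banach $S$-module, and the action of $\Gamma$ is continuous for the operator norm. We write $H^0(\Gamma,\cdot)$ and $H^1(\Gamma,\cdot)$ for the kernel and cokernel of $\gamma-1$. The connection $\nabla=\lim_{\sigma\to1}(\sigma-1)/\log\chi(\sigma)$ lies over $t\,d/dt$. The operators $\nabla$ and $\sigma-1$, for $\sigma\in\Gamma$, are multiples of $\gamma-1$ by bounded operators commuting with $\gamma$. So they act as zero on $H^0$ and $H^1$. The same holds over any $\Gamma$-stable affinoid.

The complex defining $\RG(D)$ is the union of its subcomplexes of sections over smaller and smaller annuli. Since it is perfect, its identity factors in the derived category through one of them. Fix such a factorization. Keeping the $\gamma$-component of a cochain and restricting it gives, for all large $n$, a morphism
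\begin{equation}\label{eqres}
\RG(D)\longrightarrow H^1(\Gamma,D(U_\tau))[-1].
\end{equation}

Let $\widehat D=\bigoplus_\tau\widehat D_\tau$ be the $t$-adic completion of $\bigoplus_\tau D(U_\tau)$. It is the level $n$ part of $D^+_\dif(D)$. Take $n$ so large that $\Gal(F_\infty/F_n)$ acts on $\widehat D/t$ by $\exp(\log\chi\cdot\nabla)$. Then, for every $y$, $k$ and $n'>n$, this group has no invariants in $(t^k\widehat D_y/t^{k+1}\widehat D_y)\otimes_{F_n}(F_{n'}/F_n)$. Indeed, an invariant is killed by $\nabla$, and the group acts trivially on the kernel of $\nabla$ in the first factor. It follows that $t^k\widehat D_y$ and $t^kD^+_\dif(D_y)$ have the same $\Gamma$-cohomology.

Consequently, with one value of $n$ for all de Rham points $y$,
\begin{equation}\label{eqdif}
\widehat D_{y,\tau}\simeq\bigoplus_i t^{k_i}\,\big(F_n\otimes_{F,\tau}E(y)\big)[[t]],
\end{equation}
where the $k_i$ are the $\tau$-weights of $D_y$, and
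\begin{equation}\label{eqg}
H^1_g(D_y)=\ker\Big(H^1(D_y)\to\bigoplus_\tau H^1(\Gamma,\widehat D_{y,\tau})\Big).
\end{equation}
The dimension of $H^1(\Gamma,\widehat D_{y,\tau})$ is the number of $k_i\leq0$. This space does not change when $\widehat D_{y,\tau}$ is reduced modulo a high power of $t$. Hence
\begin{equation}\label{eqsurj}
H^1(\Gamma,D_y(U_\tau))\to H^1(\Gamma,\widehat D_{y,\tau})\quad\text{is surjective.}
\end{equation}

\subsection{Finiteness results for the cohomology of the discs}

\subsubsection{A single module}

\begin{prop}\label{point}
Let $D$ be a de Rham $\fg$-module over a field, such that $G^{u+}$ has no non-zero invariants in $D_\pst(D)$. Then, for $n$ large,
$$H^0(\Gamma,D(U_\tau)[1/t])=0\qquad\text{and}\qquad\dim H^1(\Gamma,D(U_\tau))=\rk D.$$
\end{prop}

\begin{proof}
The statement is stable under extensions and insensitive to enlarging $E$. By the monodromy theorem and \cite{B2}, we may assume that $D$ becomes crystalline over a Galois extension $L$ of $\Q_p$ containing $F$. Let $W$ be its crystalline module over $L$, and put $\Delta=\Gal(L_\infty/F_\infty)$. Let $\OO$ be the ring of functions on the inverse image of $U_\tau$ in $U_L\otimes E$. Put
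$$\widetilde M=W\otimes_{L_0\otimes E}\OO,\qquad M=\widetilde M^\Delta,$$
where $L_0$ is the maximal unramified subfield of $L$. For $n$ large we have $M[1/t]=D(U_\tau)[1/t]$. On each disc $B$ of Lemma~\ref{discs}, $\widetilde M$ has the form $W_B\otimes_E\OO(B)$. The connection is trivial on $W_B$, and $G^{u+}$ has no invariants in $W_B$.

A $\Gamma$-invariant element of $M[1/t]$ is horizontal. So it is given on each $B$ by a $G^{u+}$-invariant vector of $W_B$, and it is zero. The lattices $M$ and $D(U_\tau)$ contain a common $\Gamma$-stable subspace of finite codimension. It therefore remains to show that $\dim H^1(\Gamma,M)=\rk D$.

The group $G^{u+}$ acts trivially on the kernel and the cokernel of $d:\OO(B)\to\Omega^1(B)$. For the cokernel, use the formula
$$(\sigma-1)(f\,dz)=d\Big(\sum_{k\geq1}\frac{f^{(k-1)}}{k!}(\sigma z-z)^k\Big).$$
The series converges, since $\|f^{(k-1)}/k!\|\leq\|f\|/|k|$ and $\|\sigma z-z\|<1$.

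The map $f\,dt\mapsto ft$ identifies $d$ equivariantly with $\nabla:\OO\to t\OO$. The image of $G^{u+}$ in $\Gal(L_\infty/F)$ is open. So the latter group acts on the kernel and cokernel of $\nabla:\widetilde M\to t\widetilde M$ through a finite quotient, and without invariants. Thus $\nabla$ induces an isomorphism $H^1(\Gamma,M)\simeq H^1(\Gamma,tM)$.

Its composite with the natural map $H^1(\Gamma,tM)\to H^1(\Gamma,M)$ is zero, by \S\ref{res}. So this natural map is zero, and $H^1(\Gamma,M)\simeq H^1(\Gamma,M/tM)$. The last space is the $\tau$-component of the coinvariants of $\Gal(L_n/F)$ in $W\otimes_{L_0}L_n$. By Galois descent it has dimension $\rk D$.
\end{proof}

\subsubsection{Near a wild point}

\begin{prop}\label{open}
Let $D$ be a family, and $x$ a point such that $D_x$ satisfies the hypothesis of Proposition~\ref{point}. For each large $n$, there is an affinoid neighbourhood of $x$ over which $H^1(\Gamma,D(U_\tau))$ is free of rank $\rk D$.
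\end{prop}

\begin{proof}
Put $M=D(U_\tau)$, and lift a basis of $H^1(\Gamma,M_x)$ to elements $m_i\in M$. The map
$$\Phi:M\oplus S^{\rk D}\to M,\qquad(m,(a_i))\mapsto(\gamma-1)m+\sum a_im_i$$
is bijective at $x$. Its source and target are direct summands of orthonormalizable Banach $S$-modules. Hence $\Phi_x^{-1}$ lifts to a bounded $S$-linear map $\Psi$.

Let $f_1,\dots,f_a$ generate the maximal ideal of $x$. Each of $\Phi\Psi-1$ and $\Psi\Phi-1$ has the form $\sum f_jT_j$ with $T_j$ bounded. Both have norm less than $1$ over $S\langle f_1/p^k,\dots,f_a/p^k\rangle$ for $k$ large, and $\Phi$ is bijective there.
\end{proof}

\subsubsection{After a twist}

Write $D(\theta)=D\otimes D_\rig(\theta)$. Fix a large level $m$ for $D$. The function $t$ is an \'etale coordinate along $\Sp F_m$. So, for every large integer $u$,
$$U(m,u)_F=\Sp F_m\langle T\rangle,$$
where $T$ is a constant multiple of $t$, and $U(m,u+1)_F$ is defined by $|T|\leq|p|$. For $n\geq m$ we regard $U(n,u)_F$ as a finite \'etale cover of this disc through $\varphi^{n-m}$. The Frobenius structure identifies $D$ on the cover with the pull-back of $D$ on the disc.

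\begin{prop}\label{twist}
Suppose that $F/\Q_p$ is Galois, that $X$ is connected, and that $D$ has a de Rham fibre. For each large integer $u$ there is $w_0$ with the following property. If $\theta$ is a finite order character of $G_F$ that is non-trivial on $G^{w_0}$, then for all large $n$:
\begin{itemize}
\item[(i)] $H^0(\Gamma,D(\theta)_y(U_\tau)[1/t])=0$ for all $y\in X$;
\item[(ii)] $\gamma-1$ has closed image in $D(\theta)(U_\tau)$, and its cokernel is a projective $S$-module of rank $\rk D$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Omega_m$ be either the annulus $|p|\leq|T|\leq1$ or the circle $|T|=|p|$ in $U(m,u)_F$. Let $\Omega$ be its inverse image in $U(n,u)_F$. We first show that $\gamma-1$ is bijective on $D(\theta)(\Omega)$.

\medskip\noindent{\bf An automorphism close to the identity.}
Let $w\geq w_0$ be the largest number with $\theta(G^w)\neq1$. Let $L$ be the Galois closure over $\Q_p$ of the field cut out by $\theta$. Put $\GG=\Gal(L_\infty/\Q_p)$, and choose $\sigma\in\GG^w$ with $\theta(\sigma)\neq1$.

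The extension $L/F$ is abelian and $\Gal(L/\Q_p)^{w+}$ is trivial. By local class field theory, $\Gal(L/\Q_p)^{w-1}$ is a quotient of $(1+\mathfrak m_F^a)/(1+p\,\mathfrak m_F^{a+1})$ for some $a\geq1$. Its order is therefore at most a constant $C_F$. The intersection of $\GG^0$ with $\ker\chi$ has order $e_L$, and the intersection of $\GG^{w-1}$ with $\ker\chi$ has order at most $C_F$. Hence
$$\psi(w):=\int_0^w[\GG^0:\GG^{w'}]\,dw'\ \geq\ [\GG^0:\GG^{w-1}]\ \geq\ e_L\,p^{w-2}/C_F .$$
So $b=\psi(w)/(2e_L)$ tends to infinity with $w_0$, uniformly in $\theta$.

The function $\sigma\pi_L/\pi_L-1$ is bounded, so its absolute value is constant on each circle close to the boundary. Evaluating at a zero of $q_n$, we find that it is at most $|\pi_L|^{\psi(w)}$ on $U_L$ for $n$ large. Let $\Omega_L$ be the inverse image of $\Omega$ in $U_L$. Let $B$ be the disc $|s|\leq\rho$, with $\rho>1$ close enough to $1$. Define
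$$\Phi:\Omega_L\times B\to\An_L,\qquad\Phi^*\pi_L=\pi_L+s(\sigma\pi_L-\pi_L).$$
It is the identity at $s=0$, and it is $\sigma$ at $s=1$.

We have $|\Phi^*\pi_L/\pi_L-1|\leq|\pi_L|^{\psi(w)/2}=|\pi|^b$, and so $|\Phi^*\pi-\pi|\leq|\pi|^b$. By the binomial formula, $\Phi$ changes $(1+\pi)^{p^{n-m}}$ by a quantity of valuation at least
$$\min_{j\geq0}\Big(j+\frac{b\,p^{1-m-j}}{p-1}\Big).$$
This does not depend on $n$ and tends to infinity with $b$. So for $w_0$ large, $\Phi$ takes values in $\Omega_L$, and $\|\Phi^*T-T\|$ is as small as we wish.

\medskip\noindent{\bf Acyclicity.}
The operator $\partial=T^{-1}\nabla$ on $D(\Omega_m)$ is bounded, and it does not depend on $\theta$ or $n$. Let $M$ be the pull-back of $D(\Omega_m)$ to $\Omega_L$. For $w_0$ large, the Taylor series $\sum_k(\Phi^*T-T)^k\partial^k/k!$ converges. It gives a horizontal isomorphism between the pull-backs of $M$ to $\Omega_L\times B$ by $\Phi$ and by the projection. At $s=0$ it is the identity. At $s=1$ it is the action of $\sigma$, because $\sigma$ is close to $1$ in $\Gamma$ and so acts on $D(\Omega_m)$ by
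$$\chi(\sigma)^\nabla=\sum_k(\chi(\sigma)-1)^kT^k\partial^k/k!.$$

It follows that $\sigma$ acts trivially on the de Rham cohomology of $M$. Indeed, the pull-back by $\Phi$ of a horizontal section does not depend on $s$. The pull-back of a $1$-form is a closed form $\alpha(s)+\beta(s)\,ds$, and $\alpha(1)-\alpha(0)$ is the differential of $\int_0^1\beta(s)\,ds$. This integral converges because $\rho>1$.

As $dT/T$ is an invariant basis of the differentials, $\sigma$ acts trivially on the kernel and cokernel of $\nabla$ on $M$. It therefore acts by $\theta(\sigma)\neq1$ on the kernel and cokernel of $\nabla$ on $M\otimes\theta$. Now $D(\theta)(\Omega)=(M\otimes\theta)^{\Gal(L_\infty/F_\infty)}$. Its groups $H^0(\Gamma,\cdot)$ and $H^1(\Gamma,\cdot)$ are killed both by $\nabla$ and by $\sigma-1$, so they vanish.

\medskip\noindent{\bf Conclusion.}
Bijectivity of $\gamma-1$ on $D(\theta)(\Omega)$ passes to the fibres. Restriction from $U_F$ to $\Omega$ is injective, and $t$ is invertible on $\Omega$. This gives (i).

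Put $U'=U(n,u+1)$. By the Mayer--Vietoris sequence and the acyclicity just proved, the restriction $D(\theta)(U_F)\to D(\theta)(U'_F)$ is an isomorphism on $\Gamma$-cohomology. It is also completely continuous over $S$, being the base change of a finite projective module along $S\langle T\rangle\to S\langle T/p\rangle$.

Kiehl's theorem \cite[\S1]{Ki} says that a completely continuous perturbation of a surjection of Banach $S$-modules has closed image and finitely generated cokernel. Apply it to the surjection
$$(\gamma-1,\mathrm{res}):D(\theta)(U'_F)\oplus D(\theta)(U_F)\to D(\theta)(U'_F).$$
We find that $\gamma-1$ has closed image and finitely generated cokernel over $U'$, hence also over $U$. The module $D(\theta)(U_\tau)$ is flat over $S$, and $\gamma-1$ is injective on all its fibres. So the cokernel is projective.

Its rank can be computed at a fixed de Rham point $x$. For $w_0$ large, $G^w\subset G^{u+}$ acts on $D_\pst(D_x(\theta))$ through $\theta$. Proposition~\ref{point} then gives the rank $\rk D$.
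\end{proof}

\begin{remark}\label{fequalsg}
Since (i) holds for all large $n$, we have $D_\crys(D(\theta)_y)=0$ for all $y$. If $y$ is de Rham, this means that inertia has no invariants in $D_\pst(D(\theta)_y)$. The same then holds for the Tate dual. So $H^0=0$ and $H^1_f=H^1_g$ at $y$. This remains true over any subfield of $F$ over which $D$ and $\theta$ are defined.
\end{remark}

\subsection{The local condition}

\begin{prop}\label{local}
Let $D$ be a family with a quotient family $D^{(\tau)}$ for each $\tau$, and let $n$ be large as in \S\ref{res}. Suppose that $Q_\tau=H^1(\Gamma,D^{(\tau)}(U_\tau))$ is projective of rank $\rk D^{(\tau)}$. Let $Z$ be a set of de Rham points $y$ such that, for every $\tau$, the $\tau$-weights of $D^{(\tau)}_y$ are exactly the non-positive $\tau$-weights of $D_y$. Then $\RG(D)\to\bigoplus_\tau Q_\tau[-1]$ is an interpolation along $Z$.
\end{prop}

\begin{proof}
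Let $y\in Z$. In the diagram
$$Q_{\tau,y}\longrightarrow H^1(\Gamma,\widehat D^{(\tau)}_{y,\tau})\longleftarrow H^1(\Gamma,\widehat D_{y,\tau})$$
both maps are surjective, the first by \eqref{eqsurj}. All three spaces have dimension $\rk D^{(\tau)}$, so both maps are bijective. Now apply \eqref{eqg}.
\end{proof}

\section{Proof of Theorem~\ref{tri}}

In each case $H^1_f=H^1_g$ at the points considered, by (R3) or Remark~\ref{fequalsg}. By Proposition~\ref{formal}, it suffices to construct an interpolation at each $v\mid p$. Let $D$ be the $\fg$-module at $v$, and $D_i$ the step of rank $i$ in its triangulation.

\medskip\noindent{\bf Part (a).}
We may assume that $X$ is connected and that $Z_I$ is not empty. Restrict $D$ to the Galois closure $F$ of $K_v$ over $\Q_p$, and put $D^{(\tau)}=D/D_{a_\tau}$. Apply Proposition~\ref{twist}, with a common $u$, to $D$ and to the $D^{(\tau)}$. A character of large conductor at $v$ is non-trivial on $G^{w_0}$. Proposition~\ref{local} then gives an interpolation for $D(\theta)$ along $Z_I$.

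\medskip\noindent{\bf Part (b).}
Take $F=K_v$. Put $D'=D_a$, where $a$ is the largest $a_\tau$ for $\tau$ above $v$. The parameters of $D'/D_{a_\tau}$ correspond to mixed pairs, so they are wild at $x$. Choose $u>u_F$ so close to $u_F$ that their smooth parts are non-trivial on $G^{u+}$. Then choose $n$ large, and finally shrink $X$ as in Proposition~\ref{open}. Proposition~\ref{local} gives an interpolation $\RG(D')\to Q[-1]$ along $Z_I$, with $Q$ free.

Let $C$ be its mapping fibre, and $Y$ the cone of $C\to\RG(D)$. There is an exact triangle $Q[-1]\to Y\to\RG(D/D')$. For $y\in Z_I$, the kernel of $H^1(D_y)\to H^1(Y_y)$ is the image of $H^1(C_y)$, which is the image of $H^1_g(D'_y)$. By Lemma~\ref{sub}, $Y$ is an interpolation along the non-exceptional points of $Z_I$.

\medskip\noindent{\bf Part (c).}
Let $Z$ be the set in the statement. We may assume that it is Zariski dense in $X$, and work Zariski locally around a point $x\in Z$.

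Suppose that a graded piece $\RR(\delta_{v,j})$ with $j\notin I_v$ lies immediately below a piece $\RR(\delta_{v,i})$ with $i\in I_v$. The corresponding subquotient defines a class $\xi\in H^1(\RR(\delta_{v,j}/\delta_{v,i}))$. By (R1) and (R3), this module is free near $x$ and commutes with passage to the fibres there. For $y\in Z$, the class $\xi_y$ lies in $H^1_g$ of a non-exceptional character with negative weights, so it is zero. By density, $g\xi=0$ for some $g\in S$ with $g(x)\neq0$.

Let $D'$ be the step of the filtration ending with $\RR(\delta_{v,j})$. Pull back the extension $0\to D'\to D\to D/D'\to0$ by multiplication by $g$ on $D/D'$. We get a trianguline family mapping to $D$, isomorphically on the fibres where $g\neq0$. In this family the subquotient is split, so the two pieces can be exchanged.

After finitely many such steps we have a morphism $D^+\to D$, where $D^+$ is trianguline with parameters $(\delta_{v,i})_{i\in I_v}$. For $y\in Z$ near $x$, the map $D^+_y\to D_y$ is injective, and its cokernel is trianguline with the remaining parameters. The weights of $D_y^+$ are positive, so $H^1_g(D_y^+)=H^1(D_y^+)$. By Lemma~\ref{sub}, the cone of $\RG(D^+)\to\RG(D)$ is an interpolation along these points. \qed

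\section{Proof of Theorem~\ref{main}}

In this section $X$ is a smooth, geometrically connected affinoid curve. Thus $S$ is a Dedekind domain, and remains one after finite extensions of $E$.

\subsection{A zero estimate}

Let $\Lambda$ be a finite family of elements of $S$, not all constant. Let $Z\subset X$ be a non-empty set on which they take values in $\Z$. Put $H(y)=2+\max_{\lambda\in\Lambda}|\lambda(y)|$, with the archimedean absolute value. Let $R_k$ be the product of those functions $l+\lambda$, for $1\leq l\leq k$ and $\lambda\in\Lambda$, that are not identically zero.

\begin{prop}\label{zero}
There is $\eta>0$ such that the following holds, also after any finite extension of $E$. Let $g\neq0$ and $f_0,f_1,\dots$ be elements of $S$. Suppose that $\|f_k\|=O(\eta^k)$ and that no $f_k/(gR_k)$ has a pole on $Z$. Then the series
$$\mu=\sum_{k\geq0}\frac{f_k}{gR_k}$$
converges at every point of $Z$. Either it vanishes on all of $Z$, or it has $O((\log H)^2)$ zeros $y\in Z$ with $H(y)\leq H$.
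\end{prop}

\begin{proof}
Multiply each factor of $R_k$ by a fixed power of $p$, so that it has norm at most $1$. After rescaling $g$ and $\mu$, we may assume that $\|g\|\leq1$ and $\|f_k\|\leq p^{-Ak}$, where $A$ is as large as we need. The letter $C$ denotes constants that depend only on $X$, $\Lambda$ and $Z$, and $A$ is chosen large compared with them. Constants implied by $O$ may also depend on the series. The $k$-th partial sum is
$$s_k=\frac{\mu_k}{gR_k},\qquad\text{where}\quad\mu_k=\sum_{l\leq k}f_l\,\frac{R_k}{R_l}\in S,\quad\|\mu_k\|\leq1 .$$
Counting the $l$ in each residue class gives
\begin{equation}\label{count}
\sum_{l=1}^k\min(\val(l+a),b)\leq k+b\qquad(a\in\Z_p,\ b\geq0).
\end{equation}

Fix a non-constant $\lambda_0\in\Lambda$. Its fibres over $\Z_p$ have bounded degree. To see this, take the norm of $\lambda_0-a$ along a finite map from $X$ to the unit disc; its Weierstrass degree is locally constant in $a\in\Z_p$. Hence $Z$ lies in the compact set $X(E')$ for some finite extension $E'$. After extending scalars, it lies in finitely many closed discs $B\subset X$. We identify each of them with the unit disc.

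\medskip\noindent{\bf Division.}
Let $y\in Z\cap B$, and let $f\in S$ be such that $f/(gR_k)$ is regular at $y$. Its value at $y$ is a Taylor coefficient of $f$ divided by the leading Taylor coefficient of $gR_k$. For each $\lambda$, at most one factor $l+\lambda$ vanishes at $y$, and the others have valuation at most $\log_p(H(y)+k)$ there. Write $\val_B$ for the Gauss valuation of $B$. By \eqref{count},
\begin{equation}\label{div1}
\val\Big(\frac{f}{gR_k}(y)\Big)\geq\val_B(f)-Ck-O_y(1).
\end{equation}
This proves convergence.

To make the bound uniform in $y$, let $G\in\OO(B)$ be the product of $g$ and of the derivatives of the non-constant $\lambda\in\Lambda$, scaled to have norm at most $1$. If $G(y)\neq0$, the same computation gives
\begin{equation}\label{div2}
\val\Big(G(y)\,\frac{f}{gR_k}(y)\Big)\geq\val_B(f)-Ck-O(\log H(y)),
\end{equation}
uniformly in $y$.

\medskip\noindent{\bf Propagation of non-vanishing.}
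We use the structure of Berkovich curves \cite[Chapter 4]{Bk}. After a finite extension, there is a finite connected graph in the Berkovich space of $X$ whose vertices are of type $2$ and include the Gauss points of the discs $B$, and whose edges are skeleta of open annuli.

Let $\xi$ be a vertex. For non-constant $\lambda$, the valuation of $a+\lambda$ at $\xi$ and its slopes along the edges at $\xi$ are locally constant in $a\in\Z_p$, hence bounded. For constant $\lambda$ we use \eqref{count}. So $\val_\xi(R_k)$ and the slopes of $R_k$ are at most $Ck$ in absolute value, and the series converges in the completed residue field at $\xi$.

If its sum is zero, then $\val_\xi(\mu_k)\geq(A-C)k-O(1)$. Suppose that its sum is not zero. Then $|s_{k'}/s_k-1|_\xi<1$ for all large $k$ and $k'$, so the valuation and slopes of $s_k$ at $\xi$ are eventually constant. The valuation and slopes of $\mu_k$ at $\xi$ are then at most $Ck+O(1)$. The valuation of an analytic function is concave along an edge. So $\val_{\xi'}(\mu_k)\leq Ck+O(1)$ at an adjacent vertex $\xi'$. As $A$ is large, the sum is not zero at $\xi'$ either.

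If the sum is zero at every vertex, then \eqref{div1} applied to $\mu_k$ shows that $\mu$ vanishes on $Z$. We may therefore assume that it is non-zero at every vertex. Fix a disc $B$ and put $\nu_k=G\mu_k$. The reduction of $s_k$ at the Gauss point, suitably scaled, is eventually independent of $k$. So
\begin{equation}\label{size}
\val_B(\nu_k)\leq Ck+O(1),\quad\text{and $\nu_k$ has at most $Ck+O(1)$ zeros in $B$.}
\end{equation}

\medskip\noindent{\bf Lower bounds on small discs.}
For $y\in Z\cap B$ and $b\geq0$, let $\val_{y,b}$ be the Gauss valuation of the disc of radius $p^{-b}$ around $y$. For non-constant $\lambda$ we have $\val_{y,b}(\lambda-\lambda(y))=O(b+1)$, uniformly in $y$. So \eqref{count} gives $\val_{y,b}(R_k)\leq Ck+O(b+1)$. After doubling $C$, we may choose an integer $k_1$ so large that
$$\val_{y,b}(R_k)\leq Ck\qquad\text{for }b\geq1\text{ and }k\geq k_1b/2 .$$
We claim that, for $k_1$ large and all $y\in Z\cap B$,
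\begin{equation}\label{claim}
\val_{y,2^j}(\nu_k)\leq Ak/4\qquad\text{for }j\geq0\text{ and }k\geq3^jk_1 .
\end{equation}

For $j=0$ this follows from \eqref{size}. Assume it for $j$, and put $k=3^jk_1$ and $b=2^{j+1}$. The function $b'\mapsto\val_{y,b'}(\nu_k)$ is concave and non-negative, so $\val_{y,b}(\nu_k)\leq Ak/2$. For $k'\geq k$,
$$\val_{y,b}\Big(\frac{\nu_{k'}}{R_{k'}}-\frac{\nu_k}{R_k}\Big)=\val_{y,b}\Big(\sum_{k<l\leq k'}\frac{Gf_l}{R_l}\Big)\geq(A-C)k>\frac{Ak}2\geq\val_{y,b}\Big(\frac{\nu_k}{R_k}\Big).$$
Hence $\val_{y,b}(\nu_{k'})\leq Ak/2+Ck'$. This is at most $Ak'/4$ when $k'\geq3k$ and $A\geq12C$. The claim follows.

\medskip\noindent{\bf Counting.}
Given $H$, choose $b=2^j$ between $C'\log H$ and $2C'\log H$, where $C'$ is a large constant that may depend on the series. Put $k=3^jk_1$, so that $b\leq k=O((\log H)^2)$.

Let $y\in Z\cap B$ satisfy $\mu(y)=0$, $H(y)\leq H$ and $G(y)\neq0$. The last condition excludes finitely many points. Applying \eqref{div2} to the tail of the series gives
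$$\val(\nu_k(y))\geq\val\big(G(y)s_k(y)\big)\geq(A-C)k-O(\log H)>Ak/4 .$$
By \eqref{claim}, $|\nu_k|$ is not constant on the disc of radius $p^{-b}$ around $y$. So $\nu_k$ has a zero in that disc. By \eqref{size}, there are $O(k)$ such discs.

On each of them, $\lambda_0$ varies by less than $1/(2H)$ in $p$-adic absolute value. So it takes at most one integer value of archimedean size at most $H$. Each disc therefore contains a bounded number of our points $y$.
\end{proof}

\subsection{Splitting the connection}\label{split}

There are finitely many signatures, so we may fix $I$. Let $Z$ be the set of unramified points of $Z_I$. The theorem is trivial if $Z$ is finite, so assume that it is infinite. Let $S'$ be the ring of elements of $\Frac S$ without a pole on $Z$. It is a Dedekind domain whose maximal ideals are the points of $Z$.

Fix $v\mid p$. Let $F$ be the Galois closure of $K_v$ over $\Q_p$, and put $D=D_\rig(V_{|G_F})$. Fix $\tau:F\to E$, and write $\kappa_i$ and $I_\tau$ for the weights and the subset attached to $\tau_{|K}$. Let
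$$J=\{j\notin I_\tau:\ \kappa_j\text{ is not constant}\}.$$
For $i\notin J$ and $j\in J$, the function $\kappa_i-\kappa_j$ is not constant. This is clear if $\kappa_i$ is constant. Otherwise $\kappa_j\leq0<\kappa_i$ on $Z$. A constant difference would then force $\kappa_j$ to take finitely many values on the infinite set $Z$, which is impossible.

Let $N$ be the $\tau$-component of the sections of $D$ on $U(m,u)_F=\Sp F_m\langle T\rangle$, and $N_0=N/TN$. For $u$ large we can identify $N$ with $N_0\langle T\rangle$ as a module over $(F_m\otimes_{F,\tau}S)\langle T\rangle$. Then
$$\nabla=T\frac{d}{dT}+\sum_{k\geq0}\Theta_kT^k,$$
where the $\Theta_k\in\End(N_0)$ are bounded and $\Theta_0$ has eigenvalues $\kappa_1,\dots,\kappa_d$.

The eigenvalues of $\nabla$ on $N/T^k$ are the $\kappa_i+l$ with $0\leq l<k$. Over $\Frac S$, consider the spectral projector onto the part with $i\in J$. These projectors are compatible as $k$ varies, and they commute with $T$, $F_m$ and $\Gamma$. They define an idempotent
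$$\Pi=\sum_{k\geq0}\Pi_kT^k,\qquad\Pi_k\in\End(N_0)\otimes\Frac S .$$

\begin{lemma}\label{proj}
The $\Pi_k$ have no pole on $Z$. Let $R^0_k$ be the product of the non-zero functions $l+\kappa_i-\kappa_j$, for $1\leq l\leq k$ and $1\leq i,j\leq d$. There are $g\neq0$ in $S$ and a constant $C$ such that $gR_k^0\Pi_k$ lies in $\End(N_0)$ and has norm $O(C^k)$.
\end{lemma}

\begin{proof}
Let $z$ be a uniformizer of the completed local ring of $S$ at $y\in Z$. Since $D_y$ is de Rham, $\nabla$ is semisimple on $N_y/T^k$, with integer eigenvalues. Over the completed local ring, decompose $N/T^k$ according to these eigenvalues.

On the summand for an integer $a$, we have $\nabla=a+z\nabla'$ for an endomorphism $\nabla'$. Its eigenvalues have the form $(\kappa_i+l-a)/z$. One with $i\in J$ and one with $i\notin J$ differ by a unit, because $y$ is unramified. So the spectral projector is a polynomial in $\nabla'$ with coefficients regular at $y$. This proves the first assertion.

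The equation $[\nabla,\Pi]=0$ reads
$$(k+\ad\Theta_0)\,\Pi_k=-\sum_{l=1}^k[\Theta_l,\Pi_{k-l}].$$
The operator $k+\ad\Theta_0$ has determinant $\prod_{i,j}(k+\kappa_i-\kappa_j)$, which is non-zero for $k$ larger than some $k_0$. Its adjugate is bounded independently of $k$. Take for $g$ a common denominator of $\Pi_0,\dots,\Pi_{k_0}$. The second assertion follows by induction on $k$.
\end{proof}

We can now choose the constants. Put $s=1+d\sum_v[F:\Q_p]$, where $F$ depends on $v$. Let $\Lambda$ consist of all the weights, together with $s$ copies of all the differences $\kappa_i-\kappa_j$, for all $v$ and $\tau$. If some weight is not constant, let $\eta$ be given by Proposition~\ref{zero}. If all weights are constant, then $\Pi=0$ and no estimate is needed.

Increasing $u$ by $1$ multiplies $\Pi_k$ by $p^k$. So we may choose $u$ such that
\begin{equation}\label{small}
\|gR^0_k\Pi_k\|=O(\eta_0^k),
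\end{equation}
where $\eta_0$ is as small as we like in terms of $\eta$, $s$ and $\Lambda$. By \eqref{div1}, the series $\Pi(y)$ then converges on $|T|\leq1$ for every $y\in Z$. Finally, choose $c$ so that Proposition~\ref{twist} applies, with this $u$, at every $v$. None of these choices involves $\theta$.

\subsection{End of the proof}

Fix $\theta$ as in the theorem, enlarge $E$ to contain its values, and take $n$ large. For each $v$ and $\tau$, put
$$M=D(\theta)(U_\tau),\qquad Q_\tau=H^1(\Gamma,M).$$
By Proposition~\ref{twist}, $Q_\tau$ is projective of rank $d$ and the map $M\to Q_\tau$ is continuous. The module $M$ is the tensor product over $F_m\langle T\rangle\otimes E$ of $N$ and of the sections of $D_\rig(\theta)$ on $U_F$. So, for $y\in Z$, the idempotent $\Pi(y)$ acts on $M_y$ and on $Q_{\tau,y}$.

\begin{lemma}\label{iso}
For $y\in Z$, the map $\Pi(y)Q_{\tau,y}\to H^1(\Gamma,\Pi(y)\widehat M_y)$ is bijective.
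\end{lemma}

\begin{proof}
Let $M'$ be the image or the kernel of $\Pi(y)$ in $M_y$. Its completion is a direct summand of $\widehat M_y$, so it has the shape \eqref{eqdif}. By Proposition~\ref{twist}(i), $\gamma-1$ is injective on $t^{-k}M'$. As $t^{-k}M'/M'$ is finite dimensional, $H^1(\Gamma,M')$ and $H^1(\Gamma,t^{-k}M')$ have the same dimension.

For $k$ large, the second space has dimension at least $\rk M'$, by the argument for \eqref{eqsurj}. The two ranks add up to $d=\dim Q_{\tau,y}$. So $\dim H^1(\Gamma,M')=\rk M'$ in both cases.

The weights of $\Pi(y)\widehat M_y$ are the $\kappa_j(y)$ with $j\in J$, and these are non-positive. The map in the statement is thus a surjection between spaces of dimension $\#J$.
\end{proof}

The complementary part is easier. Choose $k_2>0$ such that $k_2+\kappa_i>0$ for every constant weight $\kappa_i$, and put
$$Q'_\tau=H^1\big(\Gamma,(1-\Pi)(M/t^{k_2}M\otimes_SS')\big).$$
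This is a quotient of $Q_\tau\otimes S'$. Its fibre at $y\in Z$ is $H^1(\Gamma,(1-\Pi(y))\widehat M_y)$. The dimension of this fibre is the number of constant non-positive $\tau$-weights, which does not depend on $y$. So $Q'_\tau$ is projective over $S'$.

Let $Q$ and $Q'$ be the direct sums of the $Q_\tau$ and $Q'_\tau$ over all $v$ and $\tau$. Represent $\RG(G_{K,\Sigma},V\otimes\theta)$ by a complex $P^0\to P^1\to P^2$ of finite projective modules. The morphisms \eqref{eqres} give a map $\alpha:P^1\to Q$, and hence a map $\alpha':P^1\to Q'$. For $y\in Z$ put
$$\beta_y=\big(d^1_y,\ \alpha'_y,\ \Pi(y)\alpha_y\big):\ P^1_y\longrightarrow P^2_y\oplus Q'_y\oplus Q_y .$$
By \eqref{eqg} and Lemma~\ref{iso}, $\ker\beta_y$ is the space of cocycles whose class lies in $H^1_g(G_{K,\Sigma},V_y\otimes\theta)$. By Remark~\ref{fequalsg}, the map $P^0_y\to P^1_y$ is injective and $H^1_g=H^1_f$. Therefore
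\begin{equation}\label{rank}
h_\theta(y)=\rk P^1-\rk P^0-\rk\beta_y\qquad(y\in Z).
\end{equation}

Choose generators of $P^1$, and embed $P^2$, $Q'$ and $Q$ as direct summands of free modules. Since $S$ is a Dedekind domain, we can use $S^s$ for $Q$. This turns $\beta_y$ into a matrix of the same rank.

All but $s$ of its rows are values at $y$ of fixed rows with entries in $S'$. To describe the remaining rows, lift the images under $\alpha$ of the generators to the modules $M$, apply $\sum\Pi_kT^k$, and project to $Q$. The resulting series have terms without poles on $Z$, by Lemma~\ref{proj}, and they satisfy the bounds \eqref{small}.

A minor has degree at most $s$ in these series. Expand it, and group the terms by the largest index $k$ that occurs. For $\eta_0$ small enough, the minor takes the form $\sum_kf_k/(g'R_k)$ of Proposition~\ref{zero}. If all weights are constant, it is simply an element of $S'$.

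Let $r$ be the minimum of $h_\theta$ on $Z$, attained at a point $y_0$. Choose a minor $\mu$ of size $\rk\beta_{y_0}$ with $\mu(y_0)\neq0$. By \eqref{rank}, every $y\in Z$ with $h_\theta(y)\neq r$ is a zero of $\mu$. Proposition~\ref{zero} bounds the number of these zeros of height at most $H$ by $O((\log H)^2)$. If all weights are constant, there are finitely many. Since $Z_I\smallsetminus Z$ is finite, Theorem~\ref{main} is proved. \qed

\section{A counterexample from modular forms}

We prove Theorem~\ref{counter}. Take $K=\Q(\sqrt{-7})$, $E=K_p$ and $\Sigma=\{p,\sqrt{-7}\}$. Let $\psi$ be the Hecke character of the elliptic curve $A=X_0(49)$. Let $\alpha$ be the everywhere unramified Hecke character with $\alpha((z))=z/\bar z$. We normalize their $p$-adic avatars $\psi_p$ and $\alpha_p$ to have weights $(1,0)$ and $(1,-1)$ at the two embeddings $(\tau,\bar\tau)$.

The values of $\alpha_p$ are units of norm one in $K_p$. Write $\alpha_p=\omega\langle\alpha\rangle$, where $\omega$ has values in $\mu_{p+1}$ and $\langle\alpha\rangle\equiv1\pmod p$. The character $\omega$ is unramified outside $p$, and it has order $p+1$ on the inertia group at $p$. Both $\alpha$ and $\omega$ are trivial on the id\`eles of $\Q$.

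Let $V=\psi_p\langle\alpha\rangle^s$, over the disc $|s|\leq1$. Its weights are $(1+s,-s)$. Take $I_\tau=\{1\}$ and $I_{\bar\tau}=\emptyset$. Then $Z_I$ is the set of integers $k\geq0$, and $V_k$ is the avatar of $\psi_k=\psi\alpha^k\omega^{-k}$. This character is pure of weight $-1$, so it is not exceptional. Its conductor at $p$ has exponent $a(k)=0$ if $p+1$ divides $k$, and $a(k)=1$ otherwise.

We compute the root number of $\psi_k$, using an additive character of $\mathbb A_K/K$ that is trivial on $\mathbb A_\Q$.
\begin{itemize}
\item At a split prime, the product of the two local constants is $1$.
\item At infinity the unitary character is $(z/|z|)^{\pm(2k+1)}$, with a fixed sign. For our additive character, its constant does not depend on $k\geq0$.
\item At a non-split prime $\ell\neq p$, the local component of $\alpha\omega^{-1}$ is unramified and trivial on $\Q_\ell^\times$, so it has order at most $2$. It is also the local component of $\langle\alpha\rangle$, which has values in a pro-$p$ group. So it is trivial, and the constant does not depend on $k$.
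\item At $p$, the unitary character is the unramified quadratic character times a character trivial on $\Q_p^\times$. The latter has constant $1$, by the theorem of Fr\"ohlich and Queyrut \cite{FQ}. So the constant is $(-1)^{a(k)}$ times a fixed sign.
\end{itemize}
Thus $\varepsilon(\psi_k)=(-1)^{a(k)}\varepsilon(\psi)$.

The induction of $V_k$ to $\Q$ is the self-dual twist of the representation attached to a newform of weight $2k+2$ and trivial character. Its reduction is $A[p]$, which is absolutely irreducible because $A$ is supersingular at $p$. For such a newform and odd $p$, Nekov\'a\v{r} \cite[Theorem B]{N2} proved that the dimension of the Bloch--Kato Selmer group has the parity given by the root number. The local $H^1$ at $\sqrt{-7}$ vanishes by purity. So Shapiro's lemma gives
$$(-1)^{h(k)}=(-1)^{a(k)}\varepsilon(\psi).$$
In every residue class modulo a power of $p$, both the multiples and the non-multiples of $p+1$ have positive density. This proves Theorem~\ref{counter}. It also shows that the conclusion of Theorem~\ref{main} fails for $\theta=1$, both for $V$ and for its induction to $\Q$. \qed

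\end{document}
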